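\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{Optimal Matrix Discrepancy for Finite Simple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic value of the group Matrix Spencer problem for all finite simple groups. If $G$ is simple or symmetric and $\rho$ is its left regular representation, then
$$\min_{\eps\in\{\pm1\}^G}\left\|\sum_{g\in G}\eps_g\rho(g)\right\|=(1+o(1))\sqrt{|G|}$$
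as $|G|\to\infty$. This meets the Parseval lower bound and is half the value that free probability gives for random coefficients. The proof builds matrix-valued Golay sequences on most of the group and converts them into scalar signs using a commuting subgroup. The partial-coloring theorem of~\cite{BB} then supplies the few missing signs.
\end{abstract}

\section{Introduction}

How small can a signed sum of the elements of a finite group be? For a finite group $G$ with left regular representation $\rho$, let
\[
\kappa(G)=\frac1{\sqrt{|G|}}\min_{\eps\in\{\pm1\}^G}\left\|\sum_{g\in G}\eps_g\rho(g)\right\|.
\]
Each column of the signed sum has length $\sqrt{|G|}$, so $\kappa(G)\geq1$. The group case of the Matrix Spencer conjecture asserts that $\kappa$ is bounded. Bandeira, Kunisky, Mixon, and Zeng~\cite{BKMZ} proved this for simple groups, and Bandeira and B\"olcskei~\cite{BB} for all groups (see also~\cite{AS1}). The full conjecture has since been proved by Akbas and Sra~\cite{AS2} and by Kathuria~\cite{Kat}. These theorems give the order of magnitude of the minimum but not its value. We propose that the trivial lower bound is the truth.

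\begin{conjecture}\label{conj:sharp}
$\kappa(G)\to1$ as $|G|\to\infty$.
\end{conjecture}

The equality $\kappa(G)=1$ says that some signed sum is a Hadamard matrix, that is, that $G$ has a Hadamard difference set. This forces $|G|$ to be a square, and the known examples come from special constructions (see~\cite{Dillon,ACD}). The asymptotic statement is hard even for commutative groups. For $\ZZ_2^m$ it is the Patterson--Wiedemann conjecture, proved by Schmidt~\cite{Schmidt}. For cyclic groups it follows from a recent result on Littlewood polynomials~\cite{OAI}.

Non-abelian simple groups lie at the opposite end of the dichotomy that motivated~\cite{BKMZ,BB}. Their nontrivial irreducible representations are large, and Gaussian coefficients turn these into Ginibre matrices. Random colorings therefore work, with the constant $2$ of intrinsic freeness~\cite{BBvH}. Our result shows that the best coloring is twice as good.

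\begin{theorem}\label{thm:main}
For every $\delta>0$ there is $n_0$ such that, if $G$ is a finite simple group or a symmetric group and $|G|\geq n_0$, then
\[
\sqrt{|G|}\leq\min_{\eps\in\{\pm1\}^G}\left\|\sum_{g\in G}\eps_g\rho(g)\right\|\leq(1+\delta)\sqrt{|G|}.
\]
\end{theorem}

The squared singular values of a signed sum have average $|G|$. Hence all but $o(|G|)$ singular values of the optimal sum equal $(1+o(1))\sqrt{|G|}$, and in this sense every large simple group carries an asymptotically Hadamard matrix. Moreover, the set $\{g:\eps_g=1\}$ has density $\frac12+o(1)$, and the nontrivial singular values of its Cayley digraph are at most $(\frac12+o(1))\sqrt{|G|}$, as for a Paley graph.

We do not prove Conjecture~\ref{conj:sharp} for arbitrary groups, and we give no lower bound on the smallest singular value. Theorem~\ref{thm:main} uses the classification of finite simple groups. For groups of Lie type of bounded rank, and only for those, it also uses the main theorem of the preprint~\cite{OAI}, quoted as Theorem~\ref{thm:littlewood} below.

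The proof combines two classical ideas. The Golay--Rudin--Shapiro recursion~\cite{Rudin}, in its form with Hadamard matrices~\cite{TL}, needs no commutativity, but it produces a unitary \emph{matrix} of signed sums, whose individual entries can be far from unitary. The difference-set construction of McFarland and Dillon~\cite{McF,Dillon} produces a single signed sum by giving each coset its own band of characters, but it needs an abelian subgroup of order about $\sqrt{|G|}$. We show that a much smaller non-abelian subgroup, which permutes the bands, can absorb the indices of the Golay matrix at no asymptotic cost. This subgroup must commute with the entries of the matrix. A simple group has no center, so we factor it into boundedly many pieces that commute with different absorbers.

\medskip

\textbf{Outline and Notation:} Section~\ref{sec:absorb} contains the main construction, Lemma~\ref{lemma:absorb}. Section~\ref{sec:factor} factors the simple groups, and Section~\ref{sec:complete} proves Theorem~\ref{thm:main}. We work along a sequence of groups $G$ with $|G|\to\infty$, to which all limits refer. For an element of $\CC[G]$, or a matrix over $\CC[G]$, we write $\|\cdot\|$ for the operator norm of its image under $\rho$. Passing to a subgroup does not change this norm.

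An element of $\RR[G]$ is \emph{ternary} if its coefficients lie in $\{0,\pm1\}$. A product of sets $S_1\cdots S_\ell$ is \emph{exact} if each of its elements has only one expression $s_1\cdots s_\ell$ with $s_i\in S_i$. A set $S\subseteq G$ is \emph{flat} if it supports a ternary element $f$ with $(1-o(1))|S|$ nonzero coefficients and $\|f\|^2\leq(1+o(1))|S|$. The following sets are clearly flat: an exact product of boundedly many flat sets, the inverse of a flat set, and a set with a flat subset of relative size $1-o(1)$.

\section{Flat sets from commuting absorbers}\label{sec:absorb}

Let $k\to\infty$. Call a set \emph{$k$-fine} if it is an exact product of any number of sets, each of size at most $k^{1/4}$. Call a subgroup $B=(A\rtimes T)\times Z$ of $G$ a \emph{$k$-absorber} if, for some prime $p$, the groups $A$ and $Z$ are elementary abelian $p$-groups, $T$ is a $p$-group of order $k$, and:
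\begin{itemize}
\item[(A1)] a proportion $1-o(1)$ of the characters of $A$ have trivial stabilizer in $T$;
\item[(A2)] if $p$ is odd, then $A$ is a vector space over a field $\FF_Q$ with $Q\to\infty$, and $T$ acts $\FF_Q$-linearly;
\item[(A3)] $|Z|\geq|A|^2$, $\ p\leq k^{1/4}$, and $\log|G|\leq(\log k)^5$.
\end{itemize}
The following lemma is the heart of the proof. It assumes nothing about the group generated by $S$.

\begin{lemma}\label{lemma:absorb}
Let $B$ be a $k$-absorber and let $S$ be a $k$-fine set that centralizes $B$. If the product $SB$ is exact, then it is flat.
\end{lemma}

We first construct the matrix that $B$ will absorb.

\begin{lemma}\label{lemma:golay}
Let $S$ be $k$-fine, with $|S|\geq k$ and $\log|S|\leq(\log k)^5$. There is a $k\times k$ matrix $M$ of ternary elements supported in $S$ that has $(1-o(1))k^2|S|$ nonzero coefficients in total and satisfies $\|M\|^2\leq k|S|$.
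\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lemma:golay}]
Merge consecutive factors of $S$, closing a block as soon as its size reaches $k^{1/4}$, and attach any remainder to the last block. This gives an exact product $S=S_1\cdots S_\ell$ with $k^{1/4}\leq|S_i|\leq k^{3/4}$ and $\ell\leq4(\log k)^4$.

There is a Hadamard matrix of order $\pi+1$ for every prime $\pi\equiv3\pmod4$~\cite{Paley}. By the prime number theorem for progressions, every large $m$ therefore has a Hadamard order in $[m-m/(\log m)^5,m]$. Shrink each $S_i$ to such a size. This discards a fraction $O(\ell/(\log k)^5)=o(1)$ of $S$.

Start from a Hadamard matrix of order $k_0=(1-o(1))k$, $k_0\leq k$, viewed as a matrix over $\RR[G]$. Suppose that we have a matrix $M$ with $k_0$ columns, each of whose entries is a signing of the whole set $S_{i+1}\cdots S_\ell$, and that
\begin{equation}\label{eq:golay}
MM^\ast=k_0\,|S_{i+1}\cdots S_\ell|\,I.
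\end{equation}
Write $S_i=\{g_1,\dots,g_m\}$ and let $W$ be a Hadamard matrix of order $m$. Delete fewer than $m$ rows of $M$ so that the rest split into groups of $m$, and multiply each group on the left by $W\,\mathrm{diag}(g_1,\dots,g_m)$. This matrix is $\sqrt m$ times a unitary, so~\eqref{eq:golay} now holds with $i-1$ in place of $i$. By exactness, each new entry is a signing of $S_i\cdots S_\ell$.

Do this for $i=\ell,\dots,1$. At most $\ell k^{3/4}=o(k)$ rows are deleted, and padding with zeros gives the required matrix.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:absorb}]
We partition the nontrivial characters of $A$ into \emph{bands} $\Lambda$, and attach a ternary element $v_\Lambda\in\RR[A]$ to each band.

If $p=2$, put $w=1$. A band is a single character $\chi$, and $v_\Lambda=\sum_a\chi(a)a$.

If $p$ is odd, put $w=Q$. Fix a nontrivial additive character $\psi$ of $\FF_Q$ and let $\eta$ be the quadratic character. For a nonzero $\FF_Q$-linear functional $\xi$ on $A$, let $\Lambda=\{\psi\circ(c\xi):c\in\FF_Q^\times\}$ and $v_\Lambda=\sum_a\eta(\xi(a))a$, with one choice of $\xi$ per band. The Fourier transform of $v_\Lambda$ vanishes off $\Lambda$, and on $\Lambda$ it is $|A|/Q$ times a Gauss sum.

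Let $e_\Lambda\in\CC[A]$ be the orthogonal projection onto the characters in $\Lambda$. In both cases there are $(1+o(1))|A|/w$ bands, $v_\Lambda$ has $(1-o(1))|A|$ nonzero coefficients, and
\begin{equation}\label{eq:band}
v_\Lambda=e_\Lambda v_\Lambda,\qquad\|v_\Lambda\|^2=|A|^2/w.
\end{equation}

The group $T$ permutes the bands, with $te_\Lambda t^{-1}=e_{t\Lambda}$. An element of $T$ that fixes a band fixes each of its characters, since $\FF_Q^\times$ has no element of order $p$. By (A1), almost all bands therefore lie in orbits of size $k$.

Write $Z=Y\times Z'$ with $|Y|=|A|/w$. Then $|Z'|\geq|A|\geq k$. The set $S'=SZ'$ is $k$-fine, since $Z'$ is a product of groups of order $p$. Let $M$ be the matrix that Lemma~\ref{lemma:golay} gives for $S'$, with rows and columns indexed by $T$.

Both $k$ and $|Y|$ are powers of $p$, and $k$ is at most the number of bands, which is less than $p|Y|$. So $k$ divides $|Y|$, and we can choose representatives $\mathcal R$ of distinct orbits of size $k$ with $(1-o(1))|Y|\leq k|\mathcal R|\leq|Y|$. Choose distinct elements $y_{\Lambda,t}\in Y$ for $\Lambda\in\mathcal R$ and $t\in T$, and define
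\[
f=\sum_{\Lambda\in\mathcal R}f_\Lambda,\qquad
f_\Lambda=\sum_{s,t\in T}M_{s,t}\;y_{\Lambda,t}\;s\,v_\Lambda\,t^{-1}.
\]

The term indexed by $(\Lambda,s,t)$ is ternary and supported in $S'y_{\Lambda,t}A\,st^{-1}$. These subsets of $SB$ are disjoint, because the $Y$-coordinate determines $(\Lambda,t)$ and the $T$-coordinate then determines $s$. So $f$ is ternary, and its number of nonzero coefficients is
\[
(1-o(1))\,|\mathcal R|\,k^2|S'||A|=(1-o(1))\,|SB|.
\]

It remains to bound the norm. The entries of $M$ and the elements of $Y$ commute with $A\rtimes T$. By~\eqref{eq:band} we can thus write $f_\Lambda=xMz$, with the row $x=(se_\Lambda)_{s\in T}$ and the column $z=(y_{\Lambda,t}v_\Lambda t^{-1})_{t\in T}$. The bands $t\Lambda$ are distinct, so $E_\Lambda=\sum_{t\in T}e_{t\Lambda}$ is a projection, and
\[
xx^\ast=E_\Lambda,\qquad z^\ast z=\sum_{t\in T}t\,v_\Lambda^\ast v_\Lambda\,t^{-1}=\frac{|A|^2}{w}E_\Lambda.
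\]
Hence $f_\Lambda=E_\Lambda f_\Lambda E_\Lambda$ and
\[
\|f_\Lambda\|^2\leq k|S'|\,\frac{|A|^2}{w}=|T||S'||A||Y|=|SB|.
\]
The projections $E_\Lambda$, $\Lambda\in\mathcal R$, are mutually orthogonal, so $\|f\|^2\leq|SB|$.
\end{proof}

Two subgroups can serve each other as sources of absorbers.

\begin{lemma}\label{lemma:twosided}
Let $G_1,G_2\leq G$ and $D=G_1\cap G_2$. Let $B_i\leq G_i$ be $k$-absorbers such that $G_1$ centralizes $B_2$, $G_2$ centralizes $B_1$, and $B_1\cap G_2=1$. Suppose that there are chains of subgroups from $B_1D$ to $G_1$ and from $B_2$ to $G_2$ with all indices at most $k^{1/4}$. Then $G_1G_2$ is flat.
\end{lemma}

\begin{proof}
Coset representatives along the chains give $k$-fine sets $S_i\subseteq G_i$ and exact factorizations $G_1=S_1B_1D$ and $G_2=B_2S_2$. Then $G_1G_2=S_1B_1B_2S_2$ is exact. Since $B_1$ commutes with $B_2$ and $S_2$, this product equals $(S_1B_2)(S_2B_1)$. Both factors are flat by Lemma~\ref{lemma:absorb}.
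\end{proof}

\section{Factoring the simple groups}\label{sec:factor}

\subsection{Alternating and symmetric groups}

\begin{lemma}\label{lemma:alt}
The alternating and symmetric groups of degree $n\to\infty$ are flat.
\end{lemma}

\begin{proof}
We treat $G=\Alt([n])$. The argument for symmetric groups is the same, with $\mathrm{Sym}$ in place of $\Alt$.

Put $b=\lfloor n^{1/4}\rfloor$, $c=\lceil\log_2n\rceil$, and $k=2^b$. Let
\[
B_0=\big((\ZZ_2^c\times\ZZ_2^c)\rtimes\ZZ_2\big)\times\ZZ_2^{4c},
\]
where $\ZZ_2$ swaps the two factors. This group acts faithfully on $12c$ points. Acting on two copies of them, it acts by even permutations of $24c$ points.

The group $B_0^b$ is a $k$-absorber with $p=2$ and $T=\ZZ_2^b$. Indeed, a random character of $A=(\ZZ_2^c\times\ZZ_2^c)^b$ has a nontrivial stabilizer with probability at most $b2^{-c}=o(1)$. Also $|Z|=|A|^2$, and $\log|G|\leq n\log n\leq(\log k)^5$ for large $n$.

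Place two copies $B_1,B_2$ of $B_0^b$ on disjoint sets $\Omega_1,\Omega_2$, each made of $b$ blocks of $24c$ points. Let $G_1=\Alt([n]\setminus\Omega_2)$ and $G_2=\Alt([n]\setminus\Omega_1)$. The commutation and intersection hypotheses of Lemma~\ref{lemma:twosided} are clear.

For $0\leq j\leq b$, take the product of $B_0^j$, acting on the first $j$ blocks of $\Omega_1$, with the alternating group on all other points outside $\Omega_2$. These subgroups descend from $G_1$ to $B_1D$ with indices at most $n^{24c}\leq k^{1/4}$. In the same way we descend from $G_2$ to $B_2D$, and point stabilizers in $D$ continue that chain to $B_2$. So $G_1G_2$ is flat. Finally, with $m=24bc=o(\sqrt n)$,
\[
\frac{|G_1G_2|}{|G|}=\frac{(n-m)!^2}{(n-2m)!\,n!}=1-o(1).\qedhere
\]
\end{proof}

\subsection{Classical groups of large rank}

Let $G$ be a simple group of Lie type, twisted or not, in characteristic $p$. Its rank $r$ is the rank of its $BN$-pair. Write $H$ for the Cartan subgroup and $U_\alpha$ for the root subgroups, which $H$ normalizes. We use the following standard facts~\cite[Chapter~2]{GLS}.
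\begin{itemize}
\item[(L1)] The positive root subgroups, multiplied in any fixed order, form an exact factorization of a Sylow $p$-subgroup $U_+$. The same holds for the negative ones and $U_-$. The product $U_-HU_+$ is exact.
\item[(L2)] The group $H$ is generated by the cyclic Cartan subgroups $H_\alpha$ of the rank-one groups $\langle U_\alpha,U_{-\alpha}\rangle$, for $\alpha$ simple. It is the quotient of their direct product by a subgroup whose order is bounded in terms of $r$.
\end{itemize}

\begin{lemma}\label{lemma:classical}
Simple classical groups of rank $r\to\infty$, over arbitrary finite fields, are flat.
\end{lemma}

\begin{proof}
Let $\FF_q$ be the field of the natural module, so that $q$ is a square in the unitary case. The module has dimension at most $2r+2$, and root subgroups have order at most $q^2$. In the usual coordinates the first $r-1$ simple roots are $\alpha_i=e_i-e_{i+1}$, and every root involves at most two indices. The groups $U_{e_i-e_j}$ with $i,j\leq r$ are the images of the elementary subgroups under a homomorphism $\SL_r(q)\to G$ with central kernel. By the commutator formula,
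\begin{equation}\label{eq:commute}
[U_{e_i-e_j},U_\beta]=1\qquad\text{whenever $\beta$ involves neither $i$ nor $j$.}
\end{equation}

\emph{Absorbers.} Put $a=\lfloor r/50\rfloor$ and $k=q^{a^2}$. For disjoint $I,I'\subseteq[r]$, let $U(I,I')$ be the product of the groups $U_{e_i-e_j}$ with $i\in I$ and $j\in I'$. Given disjoint sets $I_1,\dots,I_5\subseteq[r]$ of sizes $a,a,2a,3a,3a$, let
\[
T=U(I_1,I_2),\qquad A=U(I_1\cup I_2,I_3),\qquad Z=U(I_4,I_5).
\]
We claim that $(A\rtimes T)\times Z$ is a $k$-absorber. An element of $A$ is a pair $(X_1,X_2)$ of $a\times2a$ matrices, and an $a\times a$ matrix $\tau\in T$ sends it to $(X_1+\tau X_2,X_2)$. Identifying rows with elements of $\FF_{q^{2a}}$ gives (A2). The character $\psi(\Tr(\Xi_1^{\mathsf T}X_1+\Xi_2^{\mathsf T}X_2))$ is fixed by $\tau$ exactly when $\Xi_1^{\mathsf T}\tau=0$. A random $\Xi_1$ has rank $a$ with probability at least $1-q^{-a}$, which gives (A1). Condition (A3) holds for large $r$, since $|A|=q^{4a^2}$, $|Z|=q^{9a^2}$, and $|G|\leq q^{(2r+2)^2}$.

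\emph{An approximate factorization.} Put $s=\lfloor r/3\rfloor$ and $t=\lfloor\sqrt r\rfloor$. Let $P=LU$ be the Levi decomposition of the standard parabolic subgroup that omits $\alpha_s$ and $\alpha_{2s}$. It stabilizes a flag of totally singular subspaces of dimensions $s$ and $2s$ (in the linear case all subspaces count as singular). Let $J_1=[1,s]$, $J_2=(s,2s]$, and $J_3=(2s,r]$.

Let $K$ be the standard Levi subgroup whose simple roots are the $\alpha_i$ with $|i-s|<t$ or $|i-2s|<t$. It has type $A_{2t-1}\times A_{2t-1}$, and its roots involve only indices in
\[
J_0=(s-t,s+t]\cup(2s-t,2s+t].
\]
Let $X$ be a set of representatives for $K/(K\cap P)$. Since $H\leq P$, we may choose $X$ inside the group generated by the root subgroups of $K$. Let $V$ be the product, in an order to be fixed below, of the groups $U_{-\beta}$ for which $\beta$ is a root of $U$ and not of $K$. We claim that
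\begin{equation}\label{eq:cell}
XVLU\ \text{ is exact and has size }\ (1-o(1))|G|.
\end{equation}

Let $R\rtimes K$ be the parabolic subgroup with Levi factor $K$ and $R\leq U_-$. As for any two parabolic subgroups containing a common maximally split torus, $P\cap RK=(P\cap R)(P\cap K)$, and $P\cap R$ is a product of root subgroups~\cite[Chapter~2]{DM}. The root subgroups of $R$ outside $P$ are exactly those in $V$, so $R=V(P\cap R)$ is exact by (L1). Suppose that $xvP=x'v'P$. Projecting $(x'v')^{-1}xv$ to $K$ gives $x=x'$. Then $v'^{-1}v\in P\cap R$ gives $v=v'$. This proves exactness.

For the size, put $\phi_j=\prod_{i=1}^j(1-q^{-i})$. We have
\[
|X|=\big(q^{t^2}\phi_{2t}/\phi_t^2\big)^2,\qquad|V|=|U|q^{-2t^2}.
\]
In a classical space of rank $j$, the number of singular points is $(1+O(q^{-j/2}))(1-q^{-1})^{-1}$ times the order of the unipotent radical of a point stabilizer. Multiplying $2s$ such counts, all with $j\geq r/3$, we find
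\[
(1+o(1))\,|U|\,q^{s(s-1)}(1-q^{-1})^{-2s}
\]
complete flags of totally singular subspaces of dimensions $1,\dots,2s$. A flag of dimensions $s,2s$ has $q^{s(s-1)}\phi_s^2(1-q^{-1})^{-2s}$ such refinements. Hence $[G:P]=(1+o(1))|U|/\phi_s^2$, and
\[
\frac{|X||V|}{[G:P]}=(1+o(1))\frac{\phi_{2t}^2\phi_s^2}{\phi_t^4}=1+o(1)
\]
uniformly in $q$. This proves~\eqref{eq:cell}. It now suffices to show that $U$, $XV$, and $L$ are flat.

\emph{The sets $U$ and $XV$.} Choose three absorbers $B_1,B_2,B_3$ on pairwise disjoint sets of indices outside $J_0$, each with
\[
I_1,I_4\subseteq J_1,\qquad I_2,I_5\subseteq J_2,\qquad I_3\subseteq J_3.
\]
There is room for them, as they use at most $12a\leq r/4$ indices in each $J_i$. Each absorber is a product of root subgroups of $U$. Every other root of $U$ involves at most two indices, so by~\eqref{eq:commute} its root subgroup centralizes at least one $B_i$. Assign it to one such $i$, and let $S_i$ be the product of the root subgroups assigned to $i$. These sets are $k$-fine, and (L1) gives the exact factorization
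\[
U=(S_1B_1)(S_2B_2)(S_3B_3).
\]
So $U$ is flat by Lemma~\ref{lemma:absorb}.

Exchanging the roles of $J_1$ and $J_3$ gives three absorbers made of root subgroups of $V$, and we order $V$ in the same way. The set $X$ centralizes these absorbers, since they avoid $J_0$, and $|X|\leq q^{8t^2}\leq k^{1/4}$. We may therefore prepend $X$ to $S_1$, and $XV$ is flat.

\emph{The group $L$.} Let $G_2=\langle U_{\pm\alpha_i}:i>2s\rangle$, which is normal in $L$. Let $G_1$ be generated by the $U_{\pm\alpha_i}$ with $i<2s$, $i\neq s$, together with the $H_{\alpha_i}$ with $i\leq2s$. Then $L=G_1G_2$ by (L2). Choose new absorbers $B_1\leq G_1$ on indices in $J_1$ and $B_2\leq G_2$ on indices in $(2s+1,r]$. Take $I_1<\dots<I_5$ in each, so that both lie in $U_+$.

By~\eqref{eq:commute}, $G_1$ centralizes $B_2$, and $G_2$ centralizes the image of $\SL_s(q)$ on $J_1$. That image contains $B_1$ and has a center of order prime to $p$. So $G_2$ centralizes $B_1$, and $B_1\cap G_2=1$.

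Stabilizers of longer and longer flags give a chain from $G$ down to $U_+H$ and then to $U_+$, with indices at most $q^{3r}\leq k^{1/4}$. Intersecting with $G_i$ does not increase the indices. It gives a chain from $G_i$ to the $p$-group $G_i\cap U_+$, which continues to $B_i$ in steps of index $p$. Multiplying the chain in $G_1$ by its normal subgroup $D=G_1\cap G_2$ gives a chain that ends at $B_1D$. Lemma~\ref{lemma:twosided} now shows that $L$ is flat.
\end{proof}

\subsection{Groups of bounded rank}

In small rank there is no room for commuting absorbers, but the group factors into boundedly many large commutative pieces. An elementary abelian group of odd order $Q\to\infty$ is flat. Indeed, it is the additive group of $\FF_Q$, and the quadratic character has norm $\sqrt Q$. For cyclic pieces we use the following result.

\begin{theorem}[\cite{OAI}]\label{thm:littlewood}
As $N\to\infty$ through all integers,
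\[
\min_{\eps\in\{\pm1\}^N}\ \max_{|z|=1}\left|\sum_{j=0}^{N-1}\eps_jz^j\right|=(1+o(1))\sqrt N.
\]
\end{theorem}

By the spectral theorem, every \emph{progression} $\{1,g,\dots,g^{N-1}\}$ of $N\to\infty$ distinct elements is therefore flat.

\begin{lemma}\label{lemma:bounded}
Simple groups of Lie type with bounded rank and $|G|\to\infty$ are flat.
\end{lemma}

\begin{proof}
By (L2), $H$ has a series of bounded length whose factors are cyclic of order tending to infinity. So $H$ is an exact product of boundedly many long progressions, and it is flat.

We next find, for each root $\alpha$, a flat set $X_\alpha\subseteq U_\alpha H$ of size $(1-o(1))|U_\alpha|$ whose elements have distinct $U_\alpha$-components. The group $\langle U_\alpha,U_{-\alpha}\rangle$ is a central quotient of $\SL_2(Q)$, $\SU_3(Q)$, ${}^2B_2(Q)$, or ${}^2G_2(Q)$, with $Q\to\infty$.

In the first two cases with $p$ odd, $U_\alpha$ is the additive group or the Heisenberg group of $\FF_Q$. It is an exact product of at most three elementary abelian groups of order $Q$, and we take $X_\alpha=U_\alpha$.

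In the other cases there are a cyclic group $C=\langle c\rangle\leq H$ and a $C$-invariant normal series $N_0\leq\dots\leq N_j=U_\alpha$, $j\leq3$, with two properties. The group $N_0$ is trivial or elementary abelian of odd order tending to infinity. Each $N_i/N_{i-1}$ has order $Q$, and $C$ is transitive on its non-identity elements. They are as follows.
\begin{itemize}
\item For $\SL_2(Q)$ with $p=2$, take $N_0=1$ and $N_1=U_\alpha$. The torus acts through $\lambda\mapsto\lambda^2$.
\item For $\SU_3(Q)$ with $p=2$, take $C=\{\mathrm{diag}(\lambda,1,\lambda^{-1}):\lambda\in\FF_Q^\times\}$ and $N_0=1$. This group acts by $\lambda^2$ on the center $N_1\cong\FF_Q$ and by $\lambda$ on $U_\alpha/N_1\cong\FF_Q^2$. Let $N_2$ be the preimage of a line.
\item For ${}^2B_2(Q)$, take $N_0=1$ and $N_1=Z(U_\alpha)$. The torus is transitive on the non-identity elements of both $N_1$ and $U_\alpha/N_1$~\cite{Suzuki}.
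\item For ${}^2G_2(Q)$, take $N_0=[U_\alpha,U_\alpha]$, which is elementary abelian of order $Q^2$. The torus is transitive on the non-identity elements of $U_\alpha/N_0$~\cite{Ward}.
\end{itemize}
Choose $u_i\in N_i\setminus N_{i-1}$ and let $P_i=\{(u_icu_i^{-1})^m:0\leq m<Q-1\}$. Since
\[
(u_icu_i^{-1})^m=u_i\,(c^mu_i^{-1}c^{-m})\,c^m,
\]
transitivity shows that the elements of $P_i$ lie in distinct left cosets of $N_{i-1}C$ in $N_iC$. So $P_j\cdots P_1N_0C$ is exact, and $X_\alpha=P_j\cdots P_1N_0$ has the required properties.

Let $X_\pm$ be the product of the $X_\alpha$ over the positive, respectively negative, roots, in a fixed order. An element $x_1x_2\cdots$ of this product lies in $U_\pm H$. By (L1), its $U_\pm$-component determines the root component of $x_1$, and hence $x_1$. Cancelling $x_1$ and repeating shows that it determines all the $x_i$. As $U_-HU_+$ is exact, so is the product $X_-HX_+^{-1}$. This is a flat set of size $(1-o(1))|U_-HU_+|$.

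Finally, the Weyl group is bounded, and each Bruhat cell other than the largest is smaller than it by a factor tending to infinity. Hence $|U_-HU_+|=(1-o(1))|G|$.
\end{proof}

\section{Completing the coloring}\label{sec:complete}

Flatness leaves $o(|G|)$ elements without a sign. They form an unstructured set, and here we use the partial colorings of Bandeira and B\"olcskei.

\begin{lemma}[{\cite[Lemmata 3 and 5]{BB}}]\label{lemma:partial}
There are universal constants $c_0,C_0>0$ such that, for every finite group $G$ and every non-empty $S\subseteq G$, some ternary element supported in $S$ has at least $c_0|S|$ nonzero coefficients and norm at most $C_0\sqrt{|S|\log(e|G|/|S|)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound was noted in the introduction. Suppose that the upper bound fails for some $\delta>0$ along a sequence of groups with $|G|\to\infty$. By the classification, we may pass to a subsequence that consists of cyclic groups of odd prime order, of alternating or symmetric groups, of classical groups with rank tending to infinity, or of groups of Lie type of bounded rank. In each case $G$ is flat, by the quadratic character or by Lemmata~\ref{lemma:alt}, \ref{lemma:classical}, and~\ref{lemma:bounded}.

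Let $f$ be a ternary element with $\|f\|\leq(1+o(1))\sqrt{|G|}$ that vanishes on only $\theta|G|$ elements, where $\theta=o(1)$. If $\theta>0$, apply Lemma~\ref{lemma:partial} repeatedly to the elements that still have no sign. After $j$ rounds at most $(1-c_0)^j\theta|G|$ of them remain. The function $x\log(e/x)$ is increasing on $(0,1]$, so the added signs have norm at most
\[
C_0\sqrt{|G|}\sum_{j\geq0}\sqrt{(1-c_0)^j\,\theta\,\log\frac{e}{(1-c_0)^j\theta}}
=O\Big(\sqrt{|G|\,\theta\log(e/\theta)}\Big)=o\big(\sqrt{|G|}\big).
\]
Together with $f$ they form a signing of $G$ of norm at most $(1+o(1))\sqrt{|G|}$, a contradiction.
\end{proof}

\section*{Use of AI}
This paper was written by an AI system.

\begin{thebibliography}{99}

\bibitem{AS1} E.~Akbas and S.~Sra. An algebraic Matrix Spencer theorem. arXiv:2606.16005, 2026.

\bibitem{AS2} E.~Akbas and S.~Sra. A proof of the Matrix Spencer conjecture. arXiv:2608.28816, 2026.

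\bibitem{ACD} T.~Applebaum, J.~Clikeman, J.~A.~Davis, J.~F.~Dillon, J.~Jedwab, T.~Rabbani, K.~Smith, and W.~Yolland. Constructions of difference sets in nonabelian 2-groups. \emph{Algebra Number Theory} 17, 2023.

\bibitem{BBvH} A.~S.~Bandeira, M.~T.~Boedihardjo, and R.~van Handel. Matrix concentration inequalities and free probability. \emph{Invent. Math.} 234, 2023.

\bibitem{BB} A.~S.~Bandeira and H.~B\"olcskei. Matrix discrepancy for representations of finite groups. arXiv:2606.12181, 2026.

\bibitem{BKMZ} A.~S.~Bandeira, D.~Kunisky, D.~G.~Mixon, and X.~Zeng. On the concentration of Gaussian Cayley matrices. \emph{Appl. Comput. Harmon. Anal.} 73, 2024.

\bibitem{DM} F.~Digne and J.~Michel. \emph{Representations of Finite Groups of Lie Type}. Cambridge University Press, 1991.

\bibitem{Dillon} J.~F.~Dillon. Variations on a scheme of McFarland for noncyclic difference sets. \emph{J. Combin. Theory Ser. A} 40, 1985.

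\bibitem{GLS} D.~Gorenstein, R.~Lyons, and R.~Solomon. \emph{The Classification of the Finite Simple Groups, Number 3}. American Mathematical Society, 1998.

\bibitem{Kat} T.~Kathuria. A walk from free probability to matrix discrepancy I: Matrix Spencer. arXiv:2609.18914, 2026.

\bibitem{McF} R.~L.~McFarland. A family of difference sets in non-cyclic groups. \emph{J. Combin. Theory Ser. A} 15, 1973.

\bibitem{OAI} OpenAI. Asymptotically minimal maxima of real Littlewood polynomials. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{Paley} R.~E.~A.~C.~Paley. On orthogonal matrices. \emph{J. Math. Phys. (MIT)} 12, 1933.

\bibitem{Rudin} W.~Rudin. Some theorems on Fourier coefficients. \emph{Proc. Amer. Math. Soc.} 10, 1959.

\bibitem{Schmidt} K.-U.~Schmidt. Asymptotically optimal Boolean functions. \emph{J. Combin. Theory Ser. A} 164, 2019.

\bibitem{Suzuki} M.~Suzuki. On a class of doubly transitive groups. \emph{Ann. of Math.} 75, 1962.

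\bibitem{TL} C.-C.~Tseng and C.~L.~Liu. Complementary sets of sequences. \emph{IEEE Trans. Inform. Theory} 18, 1972.

\bibitem{Ward} H.~N.~Ward. On Ree's series of simple groups. \emph{Trans. Amer. Math. Soc.} 121, 1966.

\end{thebibliography}

\end{document}
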